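\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{parskip}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks]{hyperref}
\usepackage[hcentering, vcentering, total={5.9in, 8.2in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\FCont}{\operatorname{FCont}}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
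\newcommand{\slk}{\operatorname{sl}}

\begin{document}

\title[Strongly overtwisted $3$-manifolds: a short proof]{A short proof of the $h$-principle for strongly overtwisted contact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fern\'andez's theorem that strongly overtwisted contact structures satisfy the parametric $h$-principle with no overtwisted disk fixed. An explicit reparametrization makes a given family constant near parallel copies of a strongly overtwisted surface, one copy for each small cube of parameters. Eliashberg's $h$-principle then applies one cell at a time. The $h$-principle for the contactomorphism group follows. We also show, by an example, that one degenerate boundary configuration has to be excluded from the statement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Families of contact structures on a $3$-manifold that share an overtwisted disk are classified by Eliashberg's $h$-principle \cite{Eli89}. When no disk is shared the $h$-principle can fail, as Chekanov and Vogel showed on $\NS^3$ \cite{Vogel}. Fern\'andez \cite{Fer} discovered that it holds with nothing fixed once the manifold contains a surface violating the Bennequin--Eliashberg inequalities.

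The argument in \cite{Fer} begins with an $h$-principle for germs of embeddings of such a surface, obtained from the microfibration trick of \cite{FMP}. Together with contact isotopy extension and an $h$-principle for contactomorphisms of manifolds overtwisted at infinity, this determines the contactomorphism group. The statement about contact structures is deduced last, using Gray stability.

Here we prove the statement about contact structures directly. The classical inputs are the same, namely Eliashberg's $h$-principle and the inequalities. They are now joined by one explicit formula and an induction over the cells of a cube. No space of embeddings or of contactomorphisms enters.

\subsection{Main results}

The letter $M$ stands for a compact, connected, oriented $3$-manifold, possibly with boundary. Plane fields are co-oriented and contact structures are positive.

\subsubsection{Strongly overtwisted contact $3$-manifolds}

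\begin{definition}[Fern\'andez \cite{Fer}]\label{def:SOT}
A compact, connected, oriented surface $\Sigma$ embedded in $(M,\xi)$ is \emph{strongly overtwisted} in the following two cases.
\begin{itemize}
\item[(i)] $\Sigma$ is closed and $|e(\xi)[\Sigma]|>\max(0,-\chi(\Sigma))$.
\item[(ii)] $\Sigma$ is properly embedded and convex near its boundary, which is a Legendrian knot $L\subseteq\partial M$ with $\tb(L)\leq 0$ and $\tb(L)+|\rot_\Sigma(L)|>-\chi(\Sigma)$.
\end{itemize}
If such a surface exists, $(M,\xi)$ is called \emph{strongly overtwisted}.
\end{definition}

In case (ii) one has to say how the convexity is related to $\partial M$. We allow either of the following, and regard this as part of the definition.
\begin{itemize}
\item[(a)] Some contact vector field defined near $L$ is transverse to $\partial M$.
\item[(b)] Some contact vector field defined near $L$ is transverse to $\Sigma$ and tangent to $\partial M$, and $\Sigma$ is not a disk with $\tb(L)=0$.
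\end{itemize}

\begin{remark}
Condition (a) is automatic under the common assumption that $\partial M$ is convex. The first half of (b) is the vertical invariance assumed in \cite[Theorem 2.6]{Fer}. The exclusion in (b) is not made there, but Theorem \ref{thm:Main} is false without it: see Example \ref{ex:disk}. In \cite{Fer}, disks with $\tb=0$ serve to prove an $h$-principle relative to the boundary of an overtwisted disk. That application is unaffected, and is Corollary \ref{cor:boundary} below.
\end{remark}

\subsubsection{The $h$-principle for contact structures}

Among the plane fields on $M$ that equal $\xi$ near $\partial M$, let $\FC(M;\xi)$ be the path component of $\xi$. Let $\C(M;\xi)$ consist of all the contact structures in $\FC(M;\xi)$.

\begin{theorem}[{\cite[Theorem 1.5]{Fer}}]\label{thm:Main}
If $(M,\xi)$ is strongly overtwisted, then $\C(M;\xi)\hookrightarrow\FC(M;\xi)$ is a weak homotopy equivalence.
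\end{theorem}

The proof goes as follows. Given a family of plane fields over $[0,1]^n$, contact over the boundary, take $2^n$ parallel copies of $\Sigma$ and give each its own color. Cut $[0,1]^n$ into small cubes, colored so that cubes which touch have different colors. Formula \eqref{eq:freeze} deforms the family so that, over each small cube, it equals one fixed contact structure near the copy of $\Sigma$ of that color. By the inequalities, this structure is overtwisted there. Thus each cube acquires a fixed overtwisted disk, and cubes which touch acquire disjoint disks. Eliashberg's theorem can then be applied cell by cell.

\begin{remark}
Using several disjoint disks over different parts of the parameter space is a known idea. It appears in the overtwisted bases of Borman, Eliashberg and Murphy \cite[Theorem 1.6]{BEM} and, for two disks over an interval, in \cite[Section 2.1]{Vogel}. Taylor \cite{Taylor} used it to show that the inclusion of overtwisted structures into formal ones has a section up to homotopy. Our cell-by-cell induction is an elementary form of these arguments. What we add is the formula that produces the disks for an arbitrary family. Assigning parallel levels of a surface to different regions of parameters is also familiar from Hatcher's work on diffeomorphism groups \cite{Hatcher}.
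\end{remark}

\subsubsection{The $h$-principle for contactomorphisms}

A \emph{formal diffeomorphism} $(\varphi,F_s)$ consists of an orientation preserving diffeomorphism $\varphi$ of $M$ and a path $F_s$, $s\in[0,1]$, of automorphisms of $TM$ covering $\varphi$, with $F_0=d\varphi$. Both are required to be the identity near $\partial M$. Those with $F_1(\xi)=\xi$ form the group $\FCont(M,\xi)$. It contains the contactomorphism group $\Cont(M,\xi)$ as the pairs with $F_s\equiv d\varphi$. Reversing the order of \cite{Fer}, we deduce the next result from Theorem \ref{thm:Main}.

\begin{theorem}[{\cite[Theorem 1.8]{Fer}}]\label{thm:Cont}
If $(M,\xi)$ is strongly overtwisted, then $\Cont(M,\xi)\hookrightarrow\FCont(M,\xi)$ is a weak homotopy equivalence.
\end{theorem}

\subsection{Applications}

The same argument shows that, in any overtwisted manifold, fixing the boundary of an overtwisted disk is enough.

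\begin{corollary}[{\cite[Corollary 1.9]{Fer}}]\label{cor:boundary}
Let $\Delta$ be an overtwisted disk in the interior of $(M,\xi)$. The space of contact structures that equal $\xi$ near $\partial M\cup\partial\Delta$ includes into the corresponding space of plane fields by a weak homotopy equivalence.
\end{corollary}

The $C^0$-dense $h$-principle for surfaces in \cite{Fer} is of independent interest. We neither use it nor reprove it.

\subsection{Outline}

Section \ref{sec:families} contains the main step, Proposition \ref{prop:criterion}, which does not involve surfaces. In Section \ref{sec:surfaces} we check that parallel copies of a strongly overtwisted surface satisfy its hypothesis. Theorems \ref{thm:Main} and \ref{thm:Cont} are concluded in Section \ref{sec:proofs}, and Corollary \ref{cor:boundary} in Section \ref{sec:applications}.

\section{Families that are overtwisted in disjoint regions}\label{sec:families}

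After fixing notation and recalling Eliashberg's theorem, we show that a family can be made contact if its boundary members are overtwisted in sufficiently many disjoint places.

\subsection{Formal contact structures}

Let $A\subseteq M$ be a compact set containing $\partial M$, equipped with a germ of contact structure. We write $\FC(M,\rel A)$ for the space of plane fields having this germ along $A$, and $\C(M,\rel A)$ for the subspace of contact structures. As usual, the members of a compact family are understood to agree on a single neighborhood of $A$.

Put $K=[0,1]^n$. By a \emph{family} we mean a map of pairs
\[
\eta:(K,\partial K)\longrightarrow\big(\FC(M,\rel A),\C(M,\rel A)\big),\qquad k\mapsto\eta_k .
\]
Homotopies of families are homotopies of maps of pairs. To prove that the inclusion is a weak homotopy equivalence, it suffices to homotope every family, for every $n\geq0$, into $\C(M,\rel A)$.

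A family is \emph{smooth} if $\eta_k=\ker\alpha_k$ with $\alpha_k(x)$ smooth in $(k,x)\in K\times M$. Every family is homotopic to a smooth one: mollify its unit defining forms in the variable $k$, and use that the contact condition is $C^1$-open.

\subsection{Eliashberg's overtwisted $h$-principle}

An \emph{overtwisted disk} is an embedded disk with the contact germ of $\{z=0,\ r\leq\pi\}$ in $(\R^3,\ker(\cos r\,dz+r\sin r\,d\theta))$. A contact manifold is \emph{tight} if it contains none. The other usual definitions lead to the same notion of tightness \cite[Section 4.6]{Geiges}.

\begin{theorem}[Eliashberg \cite{Eli89}; see also {\cite[Theorem 1.2]{BEM}}]\label{thm:Eliashberg}
Assume that $M\setminus A$ is connected, and let $\Delta\subseteq M\setminus A$ be a disk equipped with the germ of an overtwisted disk. Then
\[
\C(M,\rel A\cup\Delta)\hookrightarrow\FC(M,\rel A\cup\Delta)
\]
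is a weak homotopy equivalence.
\end{theorem}

The same holds if $\Delta$ is replaced by a non-empty finite union of disjoint overtwisted disks in $M\setminus A$. Indeed, all but one of them can be added to $A$ without disconnecting its complement.

\subsection{The criterion}

\begin{proposition}\label{prop:criterion}
Assume that $M\setminus A$ is connected, and let $\eta$ be a smooth family over $K=[0,1]^n$, $n\geq1$. Suppose that there are $2^n$ pairwise disjoint compact sets $S_c\subseteq M$ such that, for every $k\in\partial K$, every neighborhood of each $S_c$ contains an overtwisted disk of $\eta_k$ disjoint from $A$. Then $\eta$ is homotopic to a family of contact structures.
\end{proposition}

\begin{proof}
Index the sets by the \emph{colors} $c\in(\Z/2)^n$. Fix smooth functions $\rho_c:M\to[0,1]$ with pairwise disjoint supports, such that $\rho_c=1$ on an open neighborhood $U_c$ of $S_c$.

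\emph{Step 1: freezing the family.}
Divide $K$ into closed cubes $Q=\prod_i[j_i\varepsilon,(j_i+1)\varepsilon]$, where $1/\varepsilon$ is a large integer, and give $Q$ the color $c(Q)=(j_1,\dots,j_n)\bmod 2$. We use the maximum norm on $K$. Distinct cubes of the same color are at distance at least $\varepsilon$ from each other. A cube that misses $\partial K$ is at distance at least $\varepsilon$ from $\partial K$. For each cube $Q$ choose
\begin{itemize}
\item a point $k_Q\in\partial K$, lying in $Q$ if $Q$ meets $\partial K$ and arbitrary otherwise;
\item a smooth function $\lambda_Q:K\to[0,1]$ that equals $1$ on $Q$ and vanishes at distance $\geq\varepsilon/3$ from $Q$.
\end{itemize}
For $t\in[0,1]$, $k\in K$ and $x\in M$ set
\begin{equation}\label{eq:freeze}
\eta^t_k(x)=\eta_{\kappa_t(k,x)}(x),\qquad
\kappa_t(k,x)=k+t\sum_Q\lambda_Q(k)\,\rho_{c(Q)}(x)\,(k_Q-k).
\end{equation}
At most one summand is non-zero at a given $(k,x)$, because $x$ singles out a color and $k$ singles out a cube of that color. Hence $\kappa_t(k,x)\in K$ by convexity, and $\eta^t_k$ is a smooth plane field. Near $A$ the plane field $\eta_k$ does not depend on $k$, so $\eta^t_k\in\FC(M,\rel A)$. Moreover $\eta^0=\eta$, and
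\begin{equation}\label{eq:frozen}
\eta^1_k=\eta_{k_Q}\quad\text{on }U_{c(Q)},\quad\text{for all }k\in Q .
\end{equation}

We claim that, if $\varepsilon$ is small, $\eta^t_k$ is contact for all $k\in\partial K$ and all $t$. Let $k\in\partial K$. If $\lambda_Q(k)\neq0$, then $Q$ meets $\partial K$, so $k_Q\in Q$ and $|k_Q-k|\leq2\varepsilon$. Therefore
\[
|\kappa_t(k,x)-k|\leq2\varepsilon,\qquad |d_x\kappa_t(k,x)|\leq2\varepsilon\,\max_c\|d\rho_c\|_{C^0}.
\]
The functions $\rho_c$ were chosen before $\varepsilon$. By the chain rule, the $1$-form $x\mapsto\alpha_{\kappa_t(k,x)}(x)$ is thus $O(\varepsilon)$-close to $\alpha_k$ in $C^1(M)$, uniformly in $k\in\partial K$ and $t$. Since $\alpha_k\wedge d\alpha_k>0$ on the compact set $\partial K\times M$, the claim follows. So $\eta^t$ is a homotopy of families.

\emph{Step 2: induction over the cells.}
Since $k_Q\in\partial K$, the hypothesis provides an overtwisted disk $\Delta_Q\subseteq U_{c(Q)}\setminus A$ of $\eta_{k_Q}$. For a closed cell $\sigma$ of the cubical subdivision, of any dimension, define
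\[
\FC_\sigma=\{\zeta\in\FC(M,\rel A):\ \zeta=\eta_{k_Q}\text{ near }\Delta_Q\text{ for every cube }Q\supseteq\sigma\},
\]
and let $\C_\sigma\subseteq\FC_\sigma$ be the subspace of contact structures. There is at least one cube containing $\sigma$. The cubes that contain $\sigma$ have distinct colors, so their disks are disjoint. By Theorem \ref{thm:Eliashberg}, $\C_\sigma\hookrightarrow\FC_\sigma$ is a weak homotopy equivalence. Note also that $\FC_\tau\subseteq\FC_\sigma$ if $\tau$ is a face of $\sigma$, and that $\eta^1(\sigma)\subseteq\FC_\sigma$ by \eqref{eq:frozen}.

By induction on the dimension of the cells, we build a homotopy $H:K\times[0,1]\to\FC(M,\rel A)$ starting at $\eta^1$ such that
\[
H(\sigma\times[0,1])\subseteq\FC_\sigma\quad\text{and}\quad H(\sigma\times\{1\})\subseteq\C_\sigma\qquad\text{for every cell }\sigma.
\]
On the cells of $\partial K$ take the constant homotopy. Let $\sigma$ be any other cell, with $H$ already defined over $\partial\sigma$. Then $H$ maps the disk $\sigma\times\{0\}\cup\partial\sigma\times[0,1]$ into $\FC_\sigma$, and its boundary $\partial\sigma\times\{1\}$ into $\C_\sigma$. As $\C_\sigma\hookrightarrow\FC_\sigma$ is a weak homotopy equivalence, this disk can be deformed into $\C_\sigma$ inside $\FC_\sigma$, relative to its boundary. Such a deformation is the required extension of $H$ to $\sigma\times[0,1]$. The homotopy $H$ is constant over $\partial K$ and ends at a family of contact structures.
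\end{proof}

\section{Strongly overtwisted surfaces}\label{sec:surfaces}

We now supply the sets $S_c$. Only individual contact structures are considered in this section, and the tools are classical.

\subsection{The Bennequin--Eliashberg inequalities}

\begin{theorem}[Eliashberg \cite{Eli92}; see also {\cite[Section 4.6]{Geiges}}]\label{thm:inequalities}
Let $\Sigma$ be a compact, connected, oriented surface embedded in a tight contact $3$-manifold $(W,\zeta)$ without boundary, not necessarily compact.
\begin{itemize}
\item[(i)] If $\Sigma$ is closed, then $|e(\zeta)[\Sigma]|\leq\max(0,-\chi(\Sigma))$.
\item[(ii)] If $\partial\Sigma$ is a positively transverse knot, then $\slk_\Sigma(\partial\Sigma)\leq-\chi(\Sigma)$.
\end{itemize}
\end{theorem}

A Legendrian knot bounding $\Sigma$ has a $C^\infty$-close positively transverse push-off with $\slk=\tb-\rot$. For a suitable orientation of $\Sigma$ this number is $\tb+|\rot|$. In particular, a Legendrian knot with $\tb=0$ cannot bound a disk in $(W,\zeta)$.

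\subsection{Parallel copies}

\begin{lemma}\label{lem:copies}
Let $(M,\xi)$ be strongly overtwisted, $V$ an open neighborhood of $\partial M$, and $N\geq1$. There are pairwise disjoint compact surfaces $\Sigma_1,\dots,\Sigma_N\subseteq M$ with the following property. If a contact structure $\zeta$ is homotopic to $\xi$ through plane fields that equal $\xi$ on $V$, then every neighborhood of each $\Sigma_i$ contains an overtwisted disk of $\zeta$ disjoint from $\partial M$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a strongly overtwisted surface.

\emph{The closed case.} Take $N$ parallel copies of $\Sigma$ in the interior of $M$. Since $e(\zeta)=e(\xi)$, Theorem \ref{thm:inequalities}(i) shows that no neighborhood of any of them is tight for $\zeta$.

\emph{Case \textup{(a)}.} Extend the given contact vector field, or its negative, to a vector field on $M$ that points inwards along $\partial M$. Its flow for a short time moves $\Sigma$ into the interior, while the boundary stays Legendrian and inside $V$. Passing to a transverse push-off, we get a copy of $\Sigma$ bounded by a transverse knot in $V$ with $\slk=\tb(L)+|\rot_\Sigma(L)|>-\chi(\Sigma)$. Transversality is an open condition, so the same is true of $N$ nearby parallel copies $\Sigma_i$. The self-linking number is a relative Euler number of the plane field over $\Sigma_i$, so it is the same for $\zeta$ as for $\xi$. Now apply Theorem \ref{thm:inequalities}(ii).

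\emph{Case \textup{(b)}.} Let $v$ be the given contact vector field. Near $L$ choose a $v$-invariant contact form $\alpha$ and coordinates $(x,y,t)$, with $x\in\R/2\pi\Z$ and $y\geq0$, in which $v=\partial_t$, $\Sigma=\{t=0\}$ and $\partial M=\{y=0\}$. As $L$ is Legendrian, $\alpha$ restricts to $u(x)\,dt$ on $\partial M$. The contact condition forces the zeros of $u$ to be simple.

If $u$ has zeros, rescale $\alpha$ and reparametrize $x$ so that $u=\sin mx$ with $m\geq1$. The contact vector field $w$ with Hamiltonian $h=\cos mx$ satisfies $\iota_w(\alpha\wedge d\alpha)=h\,d\alpha+\alpha\wedge dh$, which restricts to $m\,dx\wedge dt$ on $\partial M$. So $w$ is transverse to $\partial M$ and we are in case (a).

If $u$ has no zeros, then $v$ is transverse to $\xi$ along $L$. Extend $v$ to a vector field on $M$ that is transverse to $\Sigma$ and tangent to $\partial M$, and let the $\Sigma_i$ be images of $\Sigma$ under its flow for small distinct times. The contact structure near $\partial\Sigma_i$ and the numbers $\tb$ and $\rot$ are the same for $\zeta$ as for $\xi$. Hence Lemma \ref{lem:borderline} below applies to each $\Sigma_i\subseteq(M,\zeta)$.
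\end{proof}

\subsection{The borderline case}

The last case is an instance of Giroux's criterion \cite{Giroux}. We go through its proof because we need the overtwisted disk to miss $\partial M$. We use three standard facts about a compact surface $\Sigma$ with connected Legendrian boundary.
\begin{itemize}
\item[(1)] Suppose that $\Sigma$ has the collar $\{t=0,\ y\geq0\}$ in the model $\ker(dt-y\,dx)$. Then a $C^\infty$-small perturbation fixed on the collar makes $\Sigma$ convex, with a transverse contact vector field extending $\partial_t$ \cite[Proposition 3.1]{Honda}.
\item[(2)] If $\Sigma$ is convex and its dividing set $\Gamma$ splits it into the regions $R_\pm$, then $\rot_\Sigma(\partial\Sigma)=\chi(R_+)-\chi(R_-)$ \cite{Kanda}.
\item[(3)] Let $\Sigma$ be convex and let $\gamma$ be a simple closed curve in its interior, disjoint from $\Gamma$. Suppose that $\gamma$ is \emph{non-isolating}: every component of $\Sigma\setminus(\Gamma\cup\gamma)$ is adjacent to $\Gamma$. Then an isotopy of $\Sigma$ inside any given invariant neighborhood, preserving the dividing set, makes $\gamma$ Legendrian with contact framing equal to the surface framing \cite[Theorem 3.7]{Honda}. Moreover, $\Sigma$ can be \emph{folded} near $\gamma$ so as to create two new dividing curves parallel to $\gamma$ \cite[Section 5.3]{Honda}.
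\end{itemize}

\begin{lemma}\label{lem:borderline}
Let $\Sigma\subseteq(M,\zeta)$ satisfy Definition \ref{def:SOT}\textup{(ii)} and \textup{(b)}, and assume that the vector field $v$ of \textup{(b)} is transverse to $\zeta$ along $L$. Then every neighborhood $U$ of $\Sigma$ contains an overtwisted disk disjoint from $\partial M$.
\end{lemma}

\begin{proof}
Along $L$ the field $v$ is transverse to both $\zeta$ and $\Sigma$, so $\tb(L)=0$. By (b), $\Sigma$ has positive genus. Near $L$ write $\zeta=\ker(dt+\beta)$, where $v=\partial_t$ and $\beta$ is a $1$-form on a collar of $L$ in $\Sigma$. Then $d\beta$ is an area form and $\beta$ vanishes on $TL$. So $\beta=df-y\,dx$ in suitable coordinates, with $L=\{y=0\}$ and $f|_L=0$. Replacing $\Sigma$ very near $L$ by the graph $t=-f$, we obtain the collar required in (1).

We may therefore assume that $\Sigma$ is convex, with an invariant neighborhood $\Sigma\times(-\delta,\delta)\subseteq U$ that meets $\partial M$ exactly in $L\times(-\delta,\delta)$, and that $\Gamma$ consists of closed curves in the interior. By (2),
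\[
2\max\big(\chi(R_+),\chi(R_-)\big)=\chi(\Sigma)+|\rot_\Sigma(L)|>0 .
\]
Hence some component of $\Sigma\setminus\Gamma$ is a disk, bounded by a dividing curve $\gamma_0$. Let $R$ be the component on the other side of $\gamma_0$.

We may assume that $R$ is adjacent to a second dividing curve. If it is not, then $\Gamma=\gamma_0$ and $R$ has positive genus. A non-separating curve in $R$ is then non-isolating, and we fold along it.

Now a curve in $R$ parallel to $\gamma_0$ is non-isolating. By (3) it becomes a Legendrian knot with $\tb=0$ that bounds a disk in $U\setminus\partial M$. So $U\setminus\partial M$ is not tight.
\end{proof}

The genus was essential in this proof, and the excluded case does fail.

\begin{example}\label{ex:disk}
Let $M=\{r^2\leq\pi\}\times\NS^1$ and $\xi=\ker(\cos(r^2)\,dz+\sin(r^2)\,d\theta)$, where $(r,\theta)$ are polar coordinates and $z\in\NS^1$. The meridian disk $\Sigma=\{z=0\}$ is transverse to the contact vector field $\partial_z$, which is tangent to $\partial M$. The disk is tangent to $\xi$ along its boundary, so $\tb=0$ and the inequalities of Definition \ref{def:SOT}(ii) hold.

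Consider the standard tight structure $\ker(\cos\phi\,dz+\sin^2\phi\,d\theta)$ on $\NS^2\times\NS^1$, where $\phi\in[0,\pi]$ is the polar angle. The substitution $r^2=\arg(\cos\phi+i\sin^2\phi)$ identifies the complement of the circle $\{\phi=\pi\}$ with the interior of $(M,\xi)$. This interior is therefore tight. A full Lutz twist along the core gives $\xi'\in\C(M;\xi)$ with overtwisted interior. By Gray stability, no path in $\C(M;\xi)$ joins $\xi$ to $\xi'$. Thus $\C(M;\xi)$ is disconnected, while $\FC(M;\xi)$ is connected.
\end{example}

\section{The $h$-principle for strongly overtwisted contact structures}\label{sec:proofs}

It remains to combine the two previous sections.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The space $\FC(M;\xi)$ is path-connected and $\xi\in\C(M;\xi)$, which settles the case $n=0$. Let $\eta$ be a smooth family in $\FC(M;\xi)$ over $[0,1]^n$, $n\geq1$. Join one of its members to $\xi$ by a path of plane fields. Choose an open neighborhood $V$ of $\partial M$ on which the family and the path are equal to $\xi$. Then every $\eta_k$ is homotopic to $\xi$ through plane fields that equal $\xi$ on $V$. So the surfaces given by Lemma \ref{lem:copies} for $N=2^n$ satisfy the hypothesis of Proposition \ref{prop:criterion} with $A=\partial M$. Hence $\eta$ is homotopic to a family in $\C(M;\xi)$.
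\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cont}]
Let $G$ be the space of orientation preserving diffeomorphisms $\varphi$, equal to the identity near $\partial M$, with $\varphi_*\xi\in\FC(M;\xi)$. Let $FG$ be the space of formal diffeomorphisms $(\varphi,F_s)$ with $\varphi\in G$. Consider the diagram
\[
\xymatrix@M=8pt{
\Cont(M,\xi)\ar[r]\ar[d] & G\ar[r]\ar[d] & \C(M;\xi)\ar[d]\\
\FCont(M,\xi)\ar[r] & FG\ar[r] & \FC(M;\xi),
}
\]
where the horizontal maps on the right are $\varphi\mapsto\varphi_*\xi$ and $(\varphi,F_s)\mapsto F_1(\xi)$. The first is a Serre fibration by Gray stability. The second is one because homotopies of plane fields are induced by homotopies of automorphisms of $TM$. The left column consists of their fibers over $\xi$. The middle vertical map is a homotopy equivalence, as one sees by shrinking the path $F_s$. The right one is a weak homotopy equivalence by Theorem \ref{thm:Main}. Hence so is the map between the fibers.
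\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Proof of Corollary \ref{cor:boundary}}

Put $A=\partial M\cup\partial\Delta$, whose complement is connected. Any plane field in $\FC(M,\rel A)$ can be deformed inside a ball so that it has the germ of an overtwisted disk. By Theorem \ref{thm:Eliashberg} it is then homotopic to a contact structure. This is the case $n=0$.

Let $\eta$ be a smooth family over $K=[0,1]^n$, $n\geq1$, equal to $\xi$ on an open neighborhood $V$ of $A$. In the model neighborhood of $\Delta$, consider the disks $\Delta_s=\{z=s,\ r\leq\pi\}$. For small $s>0$ they are pairwise disjoint, miss $A$, and have boundary in $V$. For each $k\in\partial K$ the knot $\partial\Delta_s$ is therefore Legendrian for $\eta_k$, with $\tb=0$. So no neighborhood of $\Delta_s$ is tight for $\eta_k$. Any $2^n$ of these disks satisfy the hypothesis of Proposition \ref{prop:criterion}. \qed

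\begin{thebibliography}{99}

\bibitem{BEM}
M.~S. Borman, Y.~Eliashberg and E.~Murphy.
\newblock Existence and classification of overtwisted contact structures in all dimensions.
\newblock {\em Acta Math.}, 215(2):281--361, 2015.

\bibitem{Eli89}
Y.~Eliashberg.
\newblock Classification of overtwisted contact structures on $3$-manifolds.
\newblock {\em Invent. Math.}, 98(3):623--637, 1989.

\bibitem{Eli92}
Y.~Eliashberg.
\newblock Contact $3$-manifolds twenty years since J.~Martinet's work.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 42(1-2):165--192, 1992.

\bibitem{Fer}
E.~Fern\'andez.
\newblock Strongly overtwisted contact $3$-manifolds.
\newblock arXiv:2402.08204, 2024.

\bibitem{FMP}
E.~Fern\'andez, J.~Mart\'inez-Aguinaga and F.~Presas.
\newblock The homotopy type of the contactomorphism groups of tight contact $3$-manifolds, part I.
\newblock Preprint, 2022.

\bibitem{Geiges}
H.~Geiges.
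\newblock {\em An introduction to contact topology}.
\newblock Cambridge Studies in Advanced Mathematics 109, Cambridge University Press, 2008.

\bibitem{Giroux}
E.~Giroux.
\newblock Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface.
\newblock {\em Comment. Math. Helv.}, 76(2):218--262, 2001.

\bibitem{Hatcher}
A.~Hatcher.
\newblock Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds.
\newblock {\em Topology}, 15(4):343--347, 1976.

\bibitem{Honda}
K.~Honda.
\newblock On the classification of tight contact structures I.
\newblock {\em Geom. Topol.}, 4:309--368, 2000.

\bibitem{Kanda}
Y.~Kanda.
\newblock On the Thurston--Bennequin invariant of Legendrian knots and non exactness of Bennequin's inequality.
\newblock {\em Invent. Math.}, 133(2):227--242, 1998.

\bibitem{Taylor}
J.~Taylor.
\newblock Relative $h$-principle and contact geometry.
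\newblock arXiv:2210.03185, 2022.

\bibitem{Vogel}
T.~Vogel.
\newblock Non-loose unknots, overtwisted discs, and the contact mapping class group of $S^3$.
\newblock {\em Geom. Funct. Anal.}, 28(1):228--288, 2018.

\end{thebibliography}

\end{document}
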